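# Random walks and the reflexivity of metric Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if the Sobolev space $W^{1,p}$ of a metric measure space is not reflexive, then some set of positive measure carries reversible random walks of almost maximal speed at every small scale. Consequently $W^{1,p}$ has an equivalent uniformly convex norm, for every measure, whenever the metric space has nontrivial Markov type or fails to contain almost isometric copies of a single finite tree. The criterion contains the known reflexivity theorems for doubling spaces and for spaces of finite Hausdorff dimension, and it needs no dimension bound. We also construct a space whose Sobolev space is reflexive but whose cotangent module is not.

## 1. Introduction

Throughout, $(X,d)$ is a complete separable metric space, $m$ is a Borel measure finite on bounded sets, $1<p<\infty$, and $q=p/(p-1)$. The space $W^{1,p}=W^{1,p}(X,d,m)$ has norm $(\|f\|_p^p+\||Df|\|_p^p)^{1/p}$, where $|Df|$ is the minimal weak upper gradient.

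### Previous results

Cheeger [Ch] proved that $W^{1,p}$ is reflexive when $m$ is doubling and a Poincaré inequality holds. Ambrosio, Colombo and Di Marino [ACD] assumed only that $\operatorname{supp}m$ is metrically doubling, and obtained an equivalent uniformly convex norm. Eriksson-Bique and Soultanis [ES] weakened the hypothesis for reflexivity to finite Hausdorff dimension, by showing that the cotangent module is then finite dimensional. For finite Nagata dimension, Schioppa [Sc] bounded the number of independent derivations under an additional approximation hypothesis.

In infinite dimensions, the results known to us use a linear or Riemannian structure. They cover:

- reflexive Banach spaces (see [So, PR]);
- spaces with an upper or lower Alexandrov curvature bound [DGPS, NPS];
- Wasserstein spaces over Riemannian manifolds and over suitable Banach spaces [FSS, So].

Some hypothesis is needed: the published version of [ACD] contains a nonreflexive example.

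### New results

A metric space $Y$ has *nontrivial Markov type* [Ba] if there are $s>1$ and $C<\infty$ such that
$$\mathbb E\,d(Z_0,Z_n)^s\le Cn\,\mathbb E\,d(Z_0,Z_1)^s\qquad(n\ge1)\tag{1}$$
whenever $Z_k=\phi(S_k)$, where $(S_k)$ is a stationary reversible Markov chain on a finite set and $\phi$ maps that set to $Y$.

We say that $Y$ *omits a tree* if there are a finite tree $T$ with graph metric $d_T$, a number $\delta>0$ and scales $r_j\to0$ such that, for each $j$, no map $\psi:T\to Y$ satisfies
$$(1-\delta)r_j\,d_T(u,v)\le d(\psi(u),\psi(v))\le r_j\,d_T(u,v)\qquad(u,v\in T).$$

**Theorem A.** *Suppose that $m$ is concentrated on a countable union of Borel sets $Y$, each satisfying one of the following conditions.*

1. *$Y$ has nontrivial Markov type.*
2. *$Y$ omits a tree.*
3. *$Y$ has finite Hausdorff dimension or, more generally, there is $C$ such that a.e. $x\in Y$ admits arbitrarily small $\rho$ with $m(B(x,20\rho))\le C\,m(B(x,\rho))$.*

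*Then, for every $1<p<\infty$, the space $W^{1,p}$ is reflexive and separable, and Lipschitz functions with bounded support are dense in it. If finitely many sets $Y$ suffice, then $W^{1,p}$ has an equivalent uniformly convex norm.*

A doubling space satisfies each of the three conditions, and condition 3 recovers the Hausdorff dimension criterion of [ES]. Conditions 1 and 2 involve neither the measure nor any dimension. For example, they apply to every measure on:

- a space of finite Nagata dimension, with no further hypothesis, since such spaces satisfy (1) with $s=2$ [DLP, Theorem 1.6];
- $L^2([0,1];Y)$ or the Wasserstein space $\mathcal P_2(Y)$, for any complete doubling space $Y$, since (1) passes to the former by integration and to the latter by [Z];
- a space that does not contain all finite binary trees with uniformly bounded distortion.

For instance, let $\mathbb H$ be the Heisenberg group. Then $\mathcal P_2(\mathbb H)$ has infinite topological dimension. It contains $\mathbb H$, so it has no bi-Lipschitz embedding into a reflexive Banach space [CK].

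Theorem A follows from a single criterion. Let $A$ be a Borel set with $0<m(A)<\infty$. An *$r$-walk on $A$* is a sequence $Z_k=\phi(S_k)$ such that:

- $(S_k)$ is a stationary reversible Markov chain on a standard Borel space, and $\phi$ is a Borel map into $A$;
- $Z_0$ has law $m|_A/m(A)$;
- $d(Z_0,Z_1)\le r$ almost surely.

Write $\mathbb E_x$ for expectation given $Z_0=x$. Always $d(Z_0,Z_n)\le nr$.

**Definition.** A Borel set $B$ with $m(B)>0$ is *$n$-ballistic* if, for every Borel $A\subset B$ with $0<m(A)<\infty$ and every sequence $r_j\to0$, there are $r_j$-walks $Z^j$ on $A$ with
$$\liminf_{j\to\infty}\ r_j^{-1}\,\mathbb E_x\,d(Z^j_0,Z^j_n)\ge n-\tfrac1n\qquad\text{for a.e. }x\in A.$$

**Theorem B.**

(a) *If $W^{1,p}$ is not reflexive, then there is a set that is $n$-ballistic for all $n$.*

(b) *If $W^{1,p}$ has no equivalent uniformly convex norm, then for each $n$ there is an $n$-ballistic set.*

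The next result describes the limits of these theorems.

**Theorem C.**

(a) *For a separable Banach space $E$ the following are equivalent: $E$ is superreflexive; for some $n$, no measure on $E$ has an $n$-ballistic set; $W^{1,p}(E,m)$ is superreflexive for every $m$.*

(b) *There is a compact metric measure space for which $W^{1,p}$ is reflexive but Gigli's cotangent module $L^p(T^*X)$ is not. This space is $n$-ballistic for all $n$.*

(c) *There is a compact metric measure space on which Lipschitz functions are not dense in $W^{1,p}$.*

Whether reflexivity of $W^{1,p}$ implies that of the cotangent module of [G] is recorded as open in [AILP, §6.2]. Part (b) answers this negatively. It also shows that Theorem B(a) has no converse. We do not claim to recover the known results for general CAT($\kappa$) spaces, or for reflexive Banach spaces that are not superreflexive.

### Method and credit

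We attach a seminormed tangent space to almost every point. Where this space is not superreflexive, it carries a fast reversible walk, and we lift that walk to $X$.

The linear step, Proposition 2.1, sharpens the construction in OpenAI's proof that Banach spaces of nontrivial Markov type are superreflexive [O]. That paper obtains displacement $n/24$ with probability $3/20$. We follow its scheme, and reach displacement $(1-\varepsilon)n$ by using a large alphabet, centred labels and a suitably chosen window. We give the whole proof. Lifting chains through couplings is also the idea behind the Wasserstein result of [Z], and the superposition of currents was used to study metric Sobolev spaces in [DGPS].

## 2. Fast walks in Banach spaces

A *network* is a finite set of edges $e$ with the following data:

- a fixed-point-free involution $e\mapsto\bar e$;
- initial vertices $e^-$, and terminal vertices $e^+=(\bar e)^-$;
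- a probability $w$ on the edges with $w(\bar e)=w(e)>0$.

Loops and multiple edges are allowed. Put $w(v)=\sum_{e^-=v}w(e)$. The *random path* $e_1,e_2,\dots$ starts with $e_1\sim w$, and $e_{k+1}$ is chosen among the edges $e$ with $e^-=e_k^+$ with probability $w(e)/w(e^-)$. A *labelling* is a map $\omega$ from the edges to a vector space with $\omega(\bar e)=-\omega(e)$.

A seminormed space is *$n$-fast* if some network has a labelling in its unit ball with
$$\mathbb E\,\|\omega(e_1)+\dots+\omega(e_n)\|>n-\tfrac1n .$$
Otherwise it is *$n$-slow*.

**Proposition 2.1.** *A Banach space $E$ that is not superreflexive is $n$-fast for every $n$.*

*Proof.* Fix $n$ and a small $\varepsilon>0$.

**Step 1: the norm.** By the theorem of Brunel and Sucheston [BS] (see also [OR, §2.1]), there is a norm on $c_{00}$, finitely representable in $E$, with two properties. Inserting zero entries does not change it, and replacing two adjacent entries by their sum does not increase it. It suffices to construct labels in this space.

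The norm of a finitely supported signed measure on $\mathbb R$ will mean the norm of its ordered list of masses. For a right-continuous step function $u$ with compact support, put $\|u\|=\|u'\|$. This norm is invariant under increasing homeomorphisms of $\mathbb R$. If $t_1<\dots<t_k$, merging masses shows that $\|u\|$ is at least the norm of a step function with successive values $0,u(t_1),\dots,u(t_k),0$.

Let $\lambda(k)$ be the norm of a step function with values $0,1,-1,1,\dots,\pm1,0$, having $k$ nonzero terms. Then $\lambda$ is positive and nondecreasing, and $\lambda(k)\le k\lambda(1)$. Since $\lambda$ does not grow exponentially, there is an integer $L>4n$ with
$$\lambda(2L-8n)\ge(1-\varepsilon)\lambda(2L+1).\tag{2}$$

**Step 2: reduced words.** Let $\Sigma=\Sigma_+\sqcup\{\bar s:s\in\Sigma_+\}$ be a finite alphabet, with $\bar{\bar s}=s$ and $|\Sigma|>1/\varepsilon$. Choose disjoint nondegenerate intervals $[\alpha_s,\beta_s]\subset(0,1)$ for $s\in\Sigma$. Put $I_s=[\alpha_s,\beta_s)+\mathbb Z$. Let $\chi_s$ equal $1$ on $I_s$ and $-1$ elsewhere.

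For $s\in\Sigma_+$ choose an increasing homeomorphism $h_s$ of $\mathbb R$ with
$$h_s(t+1)=h_s(t)+1,\qquad h_s(\beta_{\bar s})=\alpha_s,\qquad h_s(\alpha_{\bar s}+1)=\beta_s,$$
and put $h_{\bar s}=h_s^{-1}$. For all $s\in\Sigma$ we have
$$h_s(\mathbb R\setminus I_{\bar s})=I_s,\qquad \chi_s\circ h_s=-\chi_{\bar s},\qquad |h_s(t)-t|<2 .$$
For $s\in\Sigma_+$ put $u_s=\chi_s1_{[0,L)}$ and $u_{\bar s}=-u_s\circ h_s$. Then, for all $s\in\Sigma$,
$$\|u_s\|=\lambda(2L+1),\qquad (h_s)_\#u'_{\bar s}=-u_s',\qquad u_s=\chi_s\text{ on }[2,L-2).$$

Let $s_1\dots s_n$ be a reduced word, meaning that $s_{k+1}\ne\bar s_k$ for all $k$. Put $g_0=\mathrm{id}$, $g_k=h_{s_1}\circ\dots\circ h_{s_k}$ and
$$U=\sum_{k=1}^n u_{s_k}\circ g_{k-1}^{-1}.$$
The sets $C_k=g_{k-1}(I_{s_k})$ are nonempty and $1$-periodic. They decrease, because $h_{s_k}(I_{s_{k+1}})\subset I_{s_k}$.

On $[2n,L-2n)$, the $k$-th summand of $U$ equals $1$ on $C_k$ and $-1$ elsewhere. So on this interval $U=-n$ at the integers and $U=n$ on $C_n$. This gives $2L-8n$ alternating values. By (2),
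$$\|U\|\ge(1-\varepsilon)\,n\,\lambda(2L+1).\tag{3}$$

**Step 3: averaging over increasing maps.** Let $P_0=\bigcup_s\operatorname{supp}u_s'$. Let $P$ be the union of the images of $P_0$ under all compositions of at most $n$ maps $h_s$, including the identity. Put $Q=P\cup\bigcup_sh_s(P)$.

We claim that there is a random strictly increasing map $J:Q\to\mathbb N$, taking finitely many values, such that
$$\|\operatorname{Law}(J\circ h_s|_P)-\operatorname{Law}(J|_P)\|_{\ell^1}\le\varepsilon\qquad(s\in\Sigma).\tag{4}$$
Identify an increasing map on $P$ with its range. If the claim fails, then $0$ is not in the closed convex hull of the vectors $(\delta_{J(h_sP)}-\delta_{J(P)})_{s\in\Sigma}$. By the Hahn–Banach theorem there are bounded functions $\varphi_s$ on the $|P|$-element subsets of $\mathbb N$ such that
$$\sum_s\big(\varphi_s(J(h_sP))-\varphi_s(J(P))\big)\ge1$$
for all increasing $J$. Ramsey's theorem gives an infinite set on whose $|P|$-element subsets each $\varphi_s$ oscillates by less than $1/|\Sigma|$. Taking $J$ with values in this set gives a contradiction.

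**Step 4: the network.** Vertices are increasing maps $\iota:P\to\mathbb N$. Edges are triples $(\iota,s,\iota')$, going from $\iota$ to $\iota'$, with reverse $(\iota',\bar s,\iota)$.

Choose $s\in\Sigma_+$ uniformly and independently of $J$. Form the edge $(J|_P,s,J\circ h_s|_P)$ and reverse it with probability $1/2$. Let $w$ be the law of the result, and keep only edges of positive weight. Each of them satisfies
$$\iota'(t)=\iota(h_s(t))\quad\text{whenever }t,h_s(t)\in P.\tag{5}$$
Define
$$\omega(\iota,s,\iota')=\iota_\#u_s'/\lambda(2L+1).$$
These are unit vectors of $c_{00}$. By (5) and Step 2, $\omega(\bar e)=-\omega(e)$.

For a path $e_k=(\iota_{k-1},s_k,\iota_k)$, iterating (5) gives $\iota_{k-1}=\iota_0\circ g_{k-1}$ on $P_0$. Hence
$$\sum_{k=1}^n\omega(e_k)=(\iota_0)_\#U'/\lambda(2L+1).$$
By (3), this vector has norm at least $(1-\varepsilon)n$ if $s_1\dots s_n$ is reduced.

The letter of a $w$-random edge is uniform in $\Sigma$. Let $\rho_s$ be the law of its initial vertex given the letter $s$, and let $\rho=\operatorname{Law}(J|_P)$. By (4), $\|\rho_s-\rho\|_1\le\varepsilon$. Given $\iota_k$, the edges $\bar e_k$ and $e_{k+1}$ are independent and identically distributed. Therefore
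$$\mathbb P(s_{k+1}=\bar s_k)=\frac1{|\Sigma|}\sum_\iota\frac{\sum_s\rho_s(\iota)^2}{\sum_s\rho_s(\iota)}\le\frac1{|\Sigma|}\sum_\iota\max_s\rho_s(\iota)\le\frac{1+|\Sigma|\varepsilon}{|\Sigma|}\le2\varepsilon .$$
The expected norm of the sum is thus at least $(1-2n\varepsilon)(1-\varepsilon)n$. For small $\varepsilon$ this exceeds $n-1/n$. ∎

We use the following classical facts of James and Enflo; see [Pi, Chapter 11]. A Banach space is superreflexive if and only if it has an equivalent uniformly convex norm, and if and only if it is *J-convex*. The latter means that, for some $N$ and $\delta>0$, all $x_1,\dots,x_N$ in the unit ball satisfy
$$\min_{1\le k\le N}\Big\|\sum_{i\le k}x_i-\sum_{i>k}x_i\Big\|\le(1-\delta)N.$$
Superreflexivity passes to duals, closed subspaces and finite direct sums. Like reflexivity, it is determined by separable subspaces.

**Lemma 2.2.** *For each $n$ there are $N$ and $\kappa<1$ such that, in every $n$-slow seminormed space,*
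$$\frac1N\sum_{k=1}^N\Big\|\sum_{i\le k}x_i-\sum_{i>k}x_i\Big\|^q\le\kappa N^{q-1}\sum_{i=1}^N\|x_i\|^q\qquad\text{for all }x_1,\dots,x_N.\tag{6}$$

*Proof.* Being $n$-fast is witnessed by a strict inequality on finitely many vectors of the unit ball. So $n$-slowness is preserved by factoring out null vectors, by completion, and by ultraproducts.

Suppose the lemma fails. For each $N$, an ultraproduct as $\kappa\to1$ gives an $n$-slow space $E_N$ with vectors for which $\sum\|x_i\|^q=N$ and the left side of (6) is at least $N^q$. Equality must then hold in the triangle and Hölder inequalities. So all $x_i$ are unit vectors, and all $N$ signed sums have norm $N$.

By the triangle inequality, the first $N'$ vectors have the corresponding property for each $N'\le N$. An ultraproduct of the spaces $E_N$ is therefore $n$-slow and not J-convex. This contradicts Proposition 2.1. ∎

## 3. Vector fields

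A *test plan* is a probability measure $\pi$ on absolutely continuous curves $\gamma:[0,1]\to X$ such that $\iint|\dot\gamma_t|^q\,dt\,d\pi<\infty$ and the laws of the points $\gamma_t$ are bounded by a fixed multiple of $m$.

A function $f\in L^p$ belongs to $W^{1,p}$ if there is $G\in L^p$ with $|f(\gamma_1)-f(\gamma_0)|\le\int_\gamma G$ for $\pi$-a.e. $\gamma$, for every test plan $\pi$. The a.e. smallest such $G\ge0$ is $|Df|$.

Put $\operatorname{Lip}_af(x)=\inf_{r>0}\operatorname{Lip}(f|_{B(x,r)})$. We use the following facts from [AGS] and [ACD, §§4, 6, 7].

- **(S1)** For $f\in W^{1,p}$ and $\pi$-a.e. $\gamma$, the function $f\circ\gamma$ agrees a.e., and at $0$ and $1$, with an absolutely continuous function. Moreover $|(f\circ\gamma)'|\le|Df|(\gamma)|\dot\gamma|$ a.e.
- **(S2)** For $f\in W^{1,p}$ there are Lipschitz $f_k$ with bounded support such that $f_k\to f$ and $\operatorname{Lip}_af_k\to|Df|$ in $L^p$. For Lipschitz functions with bounded support, $|Df|\le\operatorname{Lip}_af$. The energy $\int|Df|^p\,dm$ is convex and lower semicontinuous on $L^p$.
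- **(S3)** If $W^{1,p}$ is reflexive, then it is separable and Lipschitz functions with bounded support are dense in it.

Let $\mathrm{ev}(\gamma,t)=\gamma_t$. For $f$ Lipschitz or in $W^{1,p}$, define densities $b_\pi(f)$ and $\rho_\pi$ by
$$b_\pi(f)\,m=\mathrm{ev}_\#\big((f\circ\gamma)'\,dt\,d\pi\big),\qquad \rho_\pi\,m=\mathrm{ev}_\#\big(|\dot\gamma|\,dt\,d\pi\big).$$
Hölder's inequality gives $\rho_\pi\in L^1\cap L^q$.

A *field* is a finite linear combination $b$ of the operators $b_\pi$. Its pointwise norm is the essential supremum
$$|b|=\operatorname{ess\,sup}\{b(f):\operatorname{Lip}f\le1\}.$$
Since $|b_\pi|\le\rho_\pi$, we have $|b|\in L^1\cap L^q$. Recall that an essential supremum is the supremum of a countable subfamily.

**Lemma 3.1.** *Let $b$ be a field and $f\in W^{1,p}$.*

(a) *$|b(f)|\le|b|\,|Df|$ a.e.*

(b) *There are countably many test plans $\pi_i$ with $|Df|=\sup_i|b_{\pi_i}(f)|/|b_{\pi_i}|$ a.e., where $0/0=0$.*

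(c) *There is a finite measure $\eta$ on unit-speed curves $\gamma:[0,\ell(\gamma)]\to X$ such that the measure $\sigma=dt\,d\eta$ on $\{(\gamma,t):0<t<\ell(\gamma)\}$ satisfies*
$$\mathrm{ev}_\#\sigma=|b|\,m,\qquad \mathrm{ev}_\#\big((g\circ\gamma)'\sigma\big)=b(g)\,m\quad\text{for all Lipschitz }g.$$

*Proof.* (a) First let $f$ be Lipschitz and $V$ open. Replacing $f$ by a McShane extension of $f|_V$ does not change $b(f)$ on $V$. So $|b(f)|\le\operatorname{Lip}(f|_V)|b|$ a.e. on $V$. Using a countable base of open sets, we get $|b(f)|\le|b|\operatorname{Lip}_af$.

Now let $f\in W^{1,p}$, and let $g$ be bounded and Lipschitz. Integration by parts along curves gives
$$\int g\,b_\pi(f)\,dm=\int\big[(gf)(\gamma_1)-(gf)(\gamma_0)\big]\,d\pi-\int f\,b_\pi(g)\,dm.\tag{7}$$
The right side is continuous in $f\in L^p$. With $f_k$ as in (S2), we obtain
$$\Big|\int g\,b(f)\,dm\Big|=\lim_k\Big|\int g\,b(f_k)\,dm\Big|\le\int|g|\,|b|\,|Df|\,dm .$$
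This extends to bounded Borel $g$ by approximation, which proves (a).

(b) Let $G$ be the essential supremum of $|b_\pi(f)|/|b_\pi|$ over all test plans. By (a), $G\le|Df|$ and $|b_\pi(f)|\le G\rho_\pi$. Hence
$$\Big|\int\big(f(\gamma_1)-f(\gamma_0)\big)\,d\pi\Big|=\Big|\int b_\pi(f)\,dm\Big|\le\int\!\!\int_\gamma G\,d\pi .$$
Normalized restrictions of test plans to Borel sets are test plans. So $G$ is a weak upper gradient of $f$, and $G=|Df|$.

(c) The functional $T(g_0\,dg)=\int g_0\,b(g)\,dm$ is a linear combination of integrals of curves. It is a normal $1$-current in the sense of [AK]: its boundary is a combination of endpoint laws of plans. By the definition of $|b|$, its mass measure is $|b|m$.

By the theorem of Paolini and Stepanov [PS, Corollary 3.3], every normal $1$-current in $X$ can be written as $T=\int[\![\gamma]\!]\,d\eta$, with $\eta$ finite and with the mass of $T$ equal to $\int\ell(\gamma)\,d\eta$. The first property is the second identity in (c), and it implies $|b|m\le\mathrm{ev}_\#\sigma$. These two measures have the same total mass, so they are equal. ∎

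## 4. Proof of Theorem B

The main step lifts a labelled network to a walk on $X$. The fields need not be divergence free or commute, and the set $A$ is arbitrary.

**Lemma 4.1.** *Let $0<m(A)<\infty$. Suppose a network is labelled by fields $b_e$ with $|b_e|\le1$ a.e. on $A$. Let $1/2<\theta<1$ and $r_j\to0$. Then there are $r_j$-walks $Z^j$ on $A$ such that, for a.e. $x\in A$,*
$$\liminf_{j\to\infty}\ r_j^{-1}\,\mathbb E_x\,d(Z_0^j,Z_n^j)\ \ge\ \theta\,\mathbb E\,|b_{e_1}+\dots+b_{e_n}|(x).$$
*The expectation on the right is over the random path of the network.*

*Proof.* **The kernels.** For each edge choose $\sigma_e$ representing $b_e$ as in Lemma 3.1(c). Do this so that $\sigma_{\bar e}$ is obtained from $\sigma_e$ by reversing the curves. Disintegrate over $\mathrm{ev}$:
$$\sigma_e=\int\sigma_{e,x}\,|b_e|(x)\,dm(x).$$

Define a sub-Markov kernel $K_e^j$ on $A$ as follows. From $x$, stay at $x$ with probability $1-|b_e|(x)$. Otherwise, choose $(\gamma,t)\sim\sigma_{e,x}$ and an independent $\tau$ uniform on $[(2\theta-1)r_j,r_j]$, and move to $\gamma(t+\tau)$. If $t+\tau\ge\ell(\gamma)$ or $\gamma(t+\tau)\notin A$, the move *fails* and its mass is discarded. Note that $\mathbb E\tau=\theta r_j$.

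Translation invariance of $dt$ gives
$$m(dx)\,K_e^j(x,dy)=m(dy)\,K_{\bar e}^j(y,dx)\quad\text{on }A\times A.\tag{8}$$
In particular $K_e^j$ acts on a.e. equivalence classes of functions. It has two convergence properties.

**(K1)** *If $u_j\to u$ a.e. on $A$ and the $u_j$ are uniformly bounded, then $K_e^ju_j\to u$ a.e. on $A$.*

Suppose first that $u_j=u$, and extend $u$ by zero. For $\sigma_e$-a.e. $(\gamma,t)$, the point $t$ is a Lebesgue point of $u\circ\gamma$. There the average of $u(\gamma(t+\tau))$ over $\tau$ tends to $u(\gamma(t))$. Dominated convergence with respect to $\sigma_{e,x}$ gives the assertion.

In general put $v_k=\sup_{j\ge k}|u_j-u|$. The first case gives $\limsup_jK_e^j|u_j-u|\le v_k$ a.e., and $v_k\to0$ a.e.

**(K2)** *If $f$ is $1$-Lipschitz, then*
$$\Delta_e^jf(x):=r_j^{-1}\int\big(f(y)-f(x)\big)K_e^j(x,dy)$$
*is bounded by $1$ and tends to $\theta\,b_e(f)$ a.e. on $A$.*

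Indeed, for $\sigma_e$-a.e. $(\gamma,t)$ with $\gamma(t)\in A$, the point $t$ is a density point of $\gamma^{-1}(A)$ and a point of differentiability of $f\circ\gamma$. So the average over $\tau$ tends to $\theta(f\circ\gamma)'(t)$. Now use dominated convergence and the identity
$$|b_e|(x)\int(f\circ\gamma)'(t)\,d\sigma_{e,x}=b_e(f)(x).$$

**The walk.** The state space is $A\times\{\text{vertices}\}$, and the initial law is $(m|_A/m(A))\otimes w$. From $(x,v)$, choose an edge $e$ with $e^-=v$ with probability $w(e)/w(v)$. Then move to $(y,e^+)$ according to $K_e^j(x,dy)$. If the move fails, remain at $(x,v)$.

By (8) and $w(\bar e)=w(e)$, the joint law of the first two states is symmetric. So the chain is stationary and reversible, and its first coordinate $Z^j$ is an $r_j$-walk on $A$.

**The displacement.** Discarding trajectories that contain a failed move gives
$$r_j^{-1}\,\mathbb E_x\,d(Z^j_0,Z_n^j)\ge\mathbb E\,D^j_{e_1\dots e_n}(x),$$
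where
$$D^j_{e_1\dots e_n}(x_0)=r_j^{-1}\int d(x_0,x_n)\,K^j_{e_1}(x_0,dx_1)\cdots K^j_{e_n}(x_{n-1},dx_n).$$

Fix a path and a $1$-Lipschitz function $f$. We have $d(x_0,x_n)\ge\sum_k(f(x_k)-f(x_{k-1}))$. The $k$-th increment contributes
$$K^j_{e_1}\cdots K^j_{e_{k-1}}\big(\Delta^j_{e_k}f+R_j\big),\qquad\text{where}\quad |R_j|\le K^j_{e_k}\big(1-K^j_{e_{k+1}}\cdots K^j_{e_n}1\big).$$
By repeated use of (K1), $R_j\to0$ a.e. By (K2) and (K1), the contribution tends a.e. to $\theta\,b_{e_k}(f)$. Hence
$$\liminf_jD^j_{e_1\dots e_n}\ge\theta\,(b_{e_1}+\dots+b_{e_n})(f)\quad\text{a.e. on }A.$$
Take the supremum over countably many $f$ realizing $|b_{e_1}+\dots+b_{e_n}|$. Then average over the finitely many paths. ∎

**Tangent seminorms.** Let $(\pi_i)$ be any sequence of test plans, and write $b_i=b_{\pi_i}$. Fix Borel representatives of $|\sum c_ib_i|$ for rational $c\in c_{00}$. For $x$ outside a null set, the map $c\mapsto|\sum c_ib_i|(x)$ is a seminorm over $\mathbb Q$. It extends to a seminorm $\|\cdot\|_x$ on $c_{00}$. On the null set put $\|\cdot\|_x=0$. Define
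$$B_n=\{x:\ (c_{00},\|\cdot\|_x)\text{ is $n$-fast}\}.$$

**Lemma 4.2.** *The set $B_n$ is Borel, and it is either null or $n$-ballistic.*

*Proof.* The inequality defining $n$-fastness is strict. So for $x\in B_n$ we can find a network with rational weights, rational labels in the unit ball of $\|\cdot\|_x$, and a rational $\theta\in(1/2,1)$ such that
$$\theta\,\mathbb E\,\|\omega(e_1)+\dots+\omega(e_n)\|_x>n-\tfrac1n.$$
There are only countably many such choices. Thus $B_n$ is a countable disjoint union of Borel sets, on each of which one choice works.

Given $A\subset B_n$ and $r_j\to0$, apply Lemma 4.1 to each piece of $A$ of positive measure. The disjoint union of the resulting chains, weighted by the measures of the pieces, is the required walk. ∎

*Proof of Theorem B.* Suppose that no set is $n$-ballistic for all $n$. Let $W_0$ be a closed separable subspace of $W^{1,p}$. Choose $(\pi_i)$ so that the formula in Lemma 3.1(b) holds for every $f$ in a countable dense subset of $W_0$.

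By Lemma 4.2, $\bigcap_nB_n$ is null. So the sets
$$A_n=(B_1\cap\dots\cap B_{n-1})\setminus B_n,\qquad A_1=X\setminus B_1,$$
partition $X$ up to a null set. On $A_n$ the seminorms $\|\cdot\|_x$ are $n$-slow.

Consider bounded Borel maps $\xi:A_n\to\mathbb R^k\subset c_{00}$, with $k$ arbitrary, and give them the seminorm
$$\Big(\int_{A_n}\|\xi(x)\|_x^q\,dm\Big)^{1/q}.$$
Let $M_n$ be the Banach space obtained by factoring out null vectors and completing. Inequality (6) holds at every point of $A_n$ with the same $N$ and $\kappa$. By integration it holds in $M_n$. Thus $M_n$ is J-convex, and $M_n^*$ is superreflexive.

For $f\in W_0$ define $\Lambda_nf\in M_n^*$ by
$$\Lambda_nf(\xi)=\int_{A_n}\sum_i\xi_i\,b_i(f)\,dm .$$
By Lemma 3.1(a), for a.e. $x$ we have $|\sum c_ib_i(f)(x)|\le\|c\|_x|Df|(x)$ for all rational $c$, hence for all $c$. Therefore
$$\|\Lambda_nf\|\le\||Df|\|_{L^p(A_n)}.$$

Equality holds for $f$ in the dense subset. To see this, let $G_k=\max_{i\le k}|b_i(f)|/|b_i|$, and let $i(x)$ be the first index attaining the maximum. Where $G_k(x)>0$, let $\xi(x)$ have the single nonzero coordinate
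$$\xi_i(x)=\operatorname{sign}\big(b_i(f)(x)\big)\,G_k(x)^{p-1}/|b_i|(x),\qquad i=i(x).$$
Restrict $\xi$ to the set where this coordinate is at most $R$ in absolute value, and let $R\to\infty$. This gives $\|\Lambda_nf\|\ge\|G_k\|_{L^p(A_n)}$. Finally, $G_k\uparrow|Df|$.

It follows that $f\mapsto(f,(\Lambda_nf)_n)$ is a linear isometry
$$W_0\longrightarrow L^p(m)\oplus_p\Big(\bigoplus_nM_n^*\Big)_{\ell^p}.$$
The target is reflexive, so $W_0$ is reflexive. This proves (a).

If for some $n$ there is no $n$-ballistic set, then $B_n$ is null. Only finitely many summands are then nonzero, so $W_0$ is superreflexive. This proves (b). ∎

## 5. Proof of Theorem A

By Theorem B and (S3), it suffices to prove the following.

**Proposition 5.1.** *If $Y$ satisfies one of the conditions of Theorem A, then for all large $n$ it meets every $n$-ballistic set in a null set.*

*Proof.* Suppose that the intersection with an $n$-ballistic set contains a compact set $A$ of positive measure. The triangle inequality gives $d(Z_0,Z_k)\ge d(Z_0,Z_n)-(n-k)r_j$. So the walks on $A$ given by the definition satisfy
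$$\liminf_j\ r_j^{-1}\,\mathbb E_x\,d(Z_0^j,Z_k^j)\ge k-\tfrac1n\qquad(1\le k\le n)\tag{9}$$
for a.e. $x\in A$. By Fatou's lemma, (9) also holds with $\mathbb E$ in place of $\mathbb E_x$. In each case we derive an upper bound for $n$.

**Condition 1.** We first check that (1) extends to an $r$-walk $Z_k=\phi(S_k)$ on $A$. Take increasing finite partitions of the state space that generate its $\sigma$-algebra, such that the cells of the $l$-th partition have $\phi$-images of diameter at most $1/l$. Let $E_l$ be the associated conditional expectations, and let $P$ be the transition operator.

The operator $E_lPE_l$ defines a finite stationary reversible chain on the cells of positive measure. Map each cell to a point of its $\phi$-image, and call the resulting process $Z^{(l)}$. Since $(E_lPE_l)^k\to P^k$ strongly in $L^2$,
$$\mathbb E\,f(Z_0^{(l)})g(Z_k^{(l)})\to\mathbb E\,f(Z_0)g(Z_k)\qquad(f,g\in C(A)).$$
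By the Stone–Weierstrass theorem, $(Z_0^{(l)},Z_k^{(l)})$ converges in law to $(Z_0,Z_k)$. So (1) passes to the limit.

Now (1), (9) and Jensen's inequality give $(n-1/n)^s\le Cn$. This bounds $n$ in terms of $s$ and $C$.

**Condition 2.** Use the scales $r_j$ at which $T$ is omitted, and assume $n\ge\operatorname{diam}T$. Root $T$ and give the root a state with the stationary law. Give each child a state by an independent step from its parent. Applying $\phi$ produces a random map $\psi:T\to A$.

By reversibility, the states along any simple path of $T$ form the stationary chain. The sum
$$\sum_{u,v\in T}\Big(d_T(u,v)-r_j^{-1}d(\psi(u),\psi(v))\Big)$$
has nonnegative terms. By (9), its expectation is at most $2|T|^2/n$ for large $j$. If $2|T|^2/n<\delta$, some realization of $\psi$ is a forbidden embedding. This bounds $n$.

**Condition 3.** We first show that finite Hausdorff dimension implies the stated condition on balls. Suppose $\mathcal H^s(Y)=0$. If $x$ fails the condition with $C=20^s$, iteration gives $m(B(x,\rho))\le C_x\rho^s$ for all $\rho\le1$. For each $k$, the set of such $x\in Y$ with $C_x\le k$ is $m$-null, by the definition of $\mathcal H^s$.

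Now assume the condition on balls, and take $r_j=1/j$ and $n\ge2$. By (9) there are $j_0$ and a compact set $G\subset A$ of positive measure such that
$$\mathbb E_x\,d(Z^j_0,Z^j_2)\ge(2-2/n)r_j\qquad(x\in G,\ j\ge j_0).$$
We may assume that every point of $G$ satisfies the condition on balls. Markov's inequality, applied to $2r_j-d(Z_0^j,Z_2^j)$, gives
$$\mathbb P_x\big(d(Z_0^j,Z_2^j)\le r_j\big)\le2/n\qquad(x\in G,\ j\ge j_0).$$

For small $\rho$ choose $j\ge j_0$ with $2\rho\le r_j\le3\rho$. Fix $z\in X$ and put
$$F=G\cap B(z,\rho),\qquad \mu=m|_A/m(A),\qquad u=\mathbb P(Z_2^j\in F\mid S_1).$$
Reversibility and the Markov property give
$$\mathbb Eu^2=\mathbb P(Z_0^j\in F,\ Z_2^j\in F)\le\tfrac2n\,\mu(F).$$
Also $\mathbb Eu=\mu(F)$, and $u=0$ unless $Z_1^j\in B(z,4\rho)$. By the Cauchy–Schwarz inequality,
$$m\big(G\cap B(z,\rho)\big)\le\tfrac2n\,m\big(B(z,4\rho)\big)\tag{10}$$
for all $z$ and all $\rho$ below a threshold independent of $z$.

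Choose an open set $V\supset G$ with $m(V)\le2m(G)$. The $5r$-covering lemma gives small disjoint balls $B(x_i,\rho_i)\subset V$ whose fivefold enlargements cover $G$ and which satisfy $m(B(x_i,20\rho_i))\le Cm(B(x_i,\rho_i))$. By (10),
$$m(G)\le\frac2n\sum_im\big(B(x_i,20\rho_i)\big)\le\frac{2C}n\,m(V)\le\frac{4C}n\,m(G).$$
Hence $n\le4C$. ∎

## 6. Proof of Theorem C

In parts (a) and (c) we use *coordinate plans* on a product of intervals with the uniform product measure. Such a plan starts the $k$-th coordinate uniformly in the lower half of its interval and moves it up by half the interval at constant speed. The other coordinates are uniform and stay fixed. The marginals are at most twice the product measure, and their time average is equivalent to it.

### (a) Banach spaces

A superreflexive space has nontrivial Markov type, by Pisier's renorming theorem [Pi] and [NPSS]. The bound on $n$ in Proposition 5.1 then does not depend on the measure. So the first statement implies the second. The second implies the third by Theorem B.

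For the remaining implication, let $(v_k)$ be dense in the unit sphere of $E$. Let $m$ be the law of $\sum2^{-k}t_kv_k$, where the $t_k$ are independent and uniform on $[0,1]$. For $\xi\in E^*$, applying (S1) to the images of the coordinate plans gives $|D\xi|\ge|\xi(v_k)|$ a.e. So $|D\xi|=\|\xi\|$ a.e., and $E^*$ embeds isomorphically in $W^{1,p}(E,m)$. If the latter is superreflexive, so is $E$. ∎

### (b) A torus modelled on James' space

Let $E$ be a nonreflexive Banach space with separable bidual and a normalized Schauder basis $(v_k)$, for example James' space. Let $(v_k^*)$ be the coordinate functionals. For $t\in\ell^\infty$ put $\Phi t=\sum2^{-k}t_kv_k$.

On $X=(\mathbb R/\mathbb Z)^{\mathbb N}$, with Haar probability measure $m$, define
$$d(x,y)=\inf\{\|\Phi t\|:\ t\in\ell^\infty,\ t_k\equiv y_k-x_k\bmod1\text{ for all }k\}.$$
For some $c>0$,
$$c\sup_k2^{-k}|x_k-y_k|_{\mathbb R/\mathbb Z}\le d(x,y)\le\sum_k2^{-k}|x_k-y_k|_{\mathbb R/\mathbb Z}.$$
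So $d$ is a metric inducing the compact product topology.

**The Sobolev space.** For $t\in c_{00}$ let $\pi_t$ be the law of the curve $\tau\mapsto x+\tau t$, where $x\sim m$. It is a test plan with speed at most $\|\Phi t\|$.

Let $f\in W^{1,p}$. Formula (7), tested with trigonometric polynomials, identifies $b_{\pi_t}(f)$ with the weak derivative $\partial_tf$. Thus $|\partial_tf|\le\|\Phi t\|\,|Df|$ a.e. Using rational $t$, we obtain a map $\nabla f:X\to E^*$ with
$$\partial_tf=\langle\nabla f,\Phi t\rangle,\qquad\|\nabla f\|\le|Df|.$$
This map is weak\* measurable. Since $E^*$ is separable, $\nabla f\in L^p(X;E^*)$.

If $f$ is a trigonometric polynomial, then $\nabla f=\sum2^k(\partial_kf)v_k^*$ is continuous. Integrating along segments gives $\operatorname{Lip}_af\le\|\nabla f\|$. So $|Df|=\|\nabla f\|$ in this case.

Let $F_N$ be convolution on $X$ with the product of the $N$-th Fejér kernels in the first $N$ variables. On scalar functions it is a finite-rank operator whose range consists of trigonometric polynomials. It is symmetric and commutes with $\nabla$. It converges strongly to the identity on $L^s(X;H)$ for every Banach space $H$ and every $1\le s<\infty$.

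Hence, for each $f\in W^{1,p}$, the sequence $F_Nf$ is Cauchy in $W^{1,p}$ and converges to $f$. Therefore $|Df|=\|\nabla f\|$ for all $f\in W^{1,p}$.

**It is reflexive.** Take a bounded sequence in $W^{1,p}$. A subsequence converges weakly in $L^p$, and its limit belongs to $W^{1,p}$ by (S2). After subtracting the limit, we have a bounded sequence $(f_j)$ in $W^{1,p}$ that tends to zero weakly in $L^p$.

Since $E^{**}$ is separable, $L^p(X;E^*)^*=L^q(X;E^{**})$. So every continuous linear functional on $W^{1,p}$ has the form
$$f\mapsto\int fg\,dm+\int\langle\Psi,\nabla f\rangle\,dm,\qquad g\in L^q,\quad\Psi\in L^q(X;E^{**}).$$
Write
$$\int\langle\Psi,\nabla f_j\rangle\,dm=\int\langle\Psi-F_N\Psi,\nabla f_j\rangle\,dm+\int\langle\Psi,\nabla F_Nf_j\rangle\,dm .$$
The first term is small for large $N$, uniformly in $j$. For fixed $N$ the second tends to zero, because $F_Nf_j\to0$ in a finite-dimensional space. So $f_j\to0$ weakly in $W^{1,p}$. By the Eberlein–Šmulian theorem, $W^{1,p}$ is reflexive.

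**The cotangent module is not reflexive.** The module $L^p(T^*X)$ is the unique $L^p$-normed module generated by a linear differential satisfying $|df|=|Df|$ [G]. It is therefore the closed submodule of $L^p(X;E^*)$ generated by the maps $\nabla f$. It contains the constant maps
$$\cos(2\pi x_k)\,\nabla\sin(2\pi x_k)-\sin(2\pi x_k)\,\nabla\cos(2\pi x_k)=2\pi\,2^kv_k^* .$$
So it contains a copy of $H=\overline{\operatorname{span}}\{v_k^*\}$. The space $H$ norms $E$ up to the basis constant, so $E$ embeds in $H^*$. Hence $H$ is not reflexive, and neither is $L^p(T^*X)$.

**The space is ballistic.** Apply Lemma 3.1(a) to the functions $\sin(2\pi\sum a_kx_k)$, with $a\in c_{00}$ integer valued. By homogeneity and density, this gives $\|\xi\|\,|b_{\pi_t}|\ge|\langle\xi,\Phi t\rangle|$ a.e. for all $\xi\in H$. So $|b_{\pi_t}|$ is comparable to $\|\Phi t\|$, uniformly in $t$.

The tangent seminorms built from the plans $\pi_t$ in the coordinate directions therefore have completions isomorphic to $E$. By Proposition 2.1 and Lemma 4.2, $X$ is $n$-ballistic for every $n$. ∎

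### (c) Failure of Lipschitz density

Let $X=\prod_k[0,2^{-k}]$, with the uniform product probability $m$ and the metric
$$d(x,y)=\sum_k\min\{|x_k-y_k|,\ 2^{-k}/k\}.$$
This space is compact. Put $f(x)=\sum_kx_k$. Its partial sums are Lipschitz, satisfy $\operatorname{Lip}_a\le1$, and converge uniformly. By (S2), $f\in W^{1,p}$.

Let $g$ be Lipschitz. Coordinate segments have their Euclidean metric speed, so (S1) for the coordinate plans gives $|D(f-g)|\ge|1-\partial_kg|$ a.e. The endpoints of a full segment in the $k$-th coordinate are at distance $2^{-k}/k$. Hence $\int\partial_kg\,dm\le\operatorname{Lip}(g)/k$, and
$$\||D(f-g)|\|_p\ge1-\operatorname{Lip}(g)/k .$$
Letting $k\to\infty$ shows that $f$ is at distance at least $1$ in $W^{1,p}$ from every Lipschitz function. ∎

## References

- [ACD] L. Ambrosio, M. Colombo, S. Di Marino, *Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope*, Adv. Stud. Pure Math. 67 (2015); arXiv:1212.3779.
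- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces*, Rev. Mat. Iberoam. 29 (2013).
- [AILP] L. Ambrosio, T. Ikonen, D. Lučić, E. Pasqualetto, *Metric Sobolev spaces II: dual energies and divergence measures*, arXiv:2510.12424.
- [AK] L. Ambrosio, B. Kirchheim, *Currents in metric spaces*, Acta Math. 185 (2000).
- [Ba] K. Ball, *Markov chains, Riesz transforms and Lipschitz maps*, Geom. Funct. Anal. 2 (1992).
- [BS] A. Brunel, L. Sucheston, *On J-convexity and some ergodic super-properties of Banach spaces*, Trans. Amer. Math. Soc. 204 (1975); *Equal signs additive sequences in Banach spaces*, J. Funct. Anal. 21 (1976).
- [Ch] J. Cheeger, *Differentiability of Lipschitz functions on metric measure spaces*, Geom. Funct. Anal. 9 (1999).
- [CK] J. Cheeger, B. Kleiner, *Differentiability of Lipschitz maps from metric measure spaces to Banach spaces with the Radon–Nikodým property*, Geom. Funct. Anal. 19 (2009).
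- [DGPS] S. Di Marino, N. Gigli, E. Pasqualetto, E. Soultanis, *Infinitesimal Hilbertianity of locally CAT(κ)-spaces*, arXiv:1812.02086.
- [DLP] J. Ding, J. R. Lee, Y. Peres, *Markov type and threshold embeddings*, Geom. Funct. Anal. 23 (2013); arXiv:1208.6088.
- [ES] S. Eriksson-Bique, E. Soultanis, *Curvewise characterizations of minimal upper gradients and the construction of a Sobolev differential*, Anal. PDE 17 (2024); arXiv:2102.08097.
- [FSS] M. Fornasier, G. Savaré, G. E. Sodini, *Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces*, arXiv:2209.00974.
- [G] N. Gigli, *Nonsmooth differential geometry*, Mem. Amer. Math. Soc. 251 (2018).
- [NPS] J. Núñez-Zimbrón, E. Pasqualetto, E. Soultanis, *Spaces with Riemannian curvature bounds are universally infinitesimally Hilbertian*, arXiv:2508.05483.
- [NPSS] A. Naor, Y. Peres, O. Schramm, S. Sheffield, *Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces*, Duke Math. J. 134 (2006).
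- [O] OpenAI, *Nontrivial Markov type forces superreflexivity*, preprint, September 2026, github.com/openai/math.
- [OR] M. I. Ostrovskii, B. Randrianantoanina, *A new approach to low-distortion embeddings of finite metric spaces into non-superreflexive Banach spaces*, arXiv:1609.06618.
- [Pi] G. Pisier, *Martingales in Banach Spaces*, Cambridge University Press, 2016.
- [PR] E. Pasqualetto, T. Rajala, *Vector calculus on weighted reflexive Banach spaces*, arXiv:2306.03684.
- [PS] E. Paolini, E. Stepanov, *Structure of metric cycles and normal one-dimensional currents*, J. Funct. Anal. 264 (2013); arXiv:1303.5667.
- [Sc] A. Schioppa, *Examples of 2-unrectifiable normal currents*, arXiv:1508.00756.
- [So] G. E. Sodini, *The general class of Wasserstein Sobolev spaces: density of cylinder functions, reflexivity, uniform convexity and Clarkson's inequalities*, arXiv:2212.10955.
- [Z] V. Zolotov, *Markov type constants, flat tori and Wasserstein spaces*, arXiv:1610.04886.
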